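# The Specht problem and representability beyond finite groups and semisimple Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We work in characteristic zero. We extend the representability and finite basis theorems of Aljadeff and Kanel-Belov from finite groups to gradings of finite support by arbitrary groups. We prove the finite basis theorem, in the stronger form for T-spaces, for PI algebras with an action of any finite-dimensional Hopf algebra. We show that representability holds for such a Hopf algebra if and only if it is semisimple.

## 1. Results

Throughout, $F$ is a field of characteristic zero. Algebras are associative and need not be unital. "PI" means satisfying an ordinary polynomial identity.

### Previous results

Kemer [Ke] proved that every PI algebra has a finite basis of identities (the *Specht property*). He also proved that it has the same identities as the Grassmann envelope $\mathcal E(A)$ of a finite-dimensional superalgebra $A$ (*representability*). Shchigolev [Sh] extended the first theorem to ordinary T-spaces.

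Aljadeff and Kanel-Belov [AK] proved both of Kemer's theorems for PI algebras graded by a finite group. Sviridova [Sv] treated finite abelian groups independently. The most general Hopf-algebraic result I know is due to Karasik [Ka], who proved both theorems for actions of a *finite-dimensional semisimple* Hopf algebra; see also [CEI]. In the non-semisimple case I know only results on particular algebras, such as upper triangular $2\times2$ matrices with a Taft algebra action [CE].

### Setting

Let $H$ be a Hopf algebra with antipode $\mathsf S$. Let $W$ be an $H$-comodule algebra with coaction $\delta:W\to W\otimes H$. Each $d\in H^*$ acts by $dw=(\mathrm{id}\otimes d)\delta(w)$. The *identities* of $W$ are its identities in the product and these operators. For a group algebra $H=FG$, they amount to the $G$-graded identities.

We say that $W$ has *finite support* if $\delta(W)\subseteq W\otimes C$ for a finite-dimensional subcoalgebra $C$. For fixed $C$, these algebras form a variety $\mathcal V_C$. Its operations are the product and the elements of the finite-dimensional algebra $D=C^*$. Its defining identities are multilinear and do not permute the variables.

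Let $\Omega=\Omega_C$ be the free algebra of countable rank in $\mathcal V_C$. A *T-space* is a subspace of $\Omega$ stable under all endomorphisms. A *T-ideal* is a T-space that is a $D$-stable ideal. Both are determined by their multilinear elements. We write $\mathrm{Id}(W)$ for the T-ideal of identities of $W$.

We call $H$ *involutory* if $\mathsf S^2=\mathrm{id}$. We call it *stably finite* if $XY=1$ implies $YX=1$ for square matrices over $H$.

### New results

**Theorem A.** *Let $H$ be stably finite or involutory, and let $W\in\mathcal V_C$ be PI. The T-spaces of $\Omega_C$ containing $\mathrm{Id}(W)$ satisfy the ascending chain condition (ACC), and $\mathrm{Id}(W)$ is finitely generated as a T-ideal.*

**Theorem B.** *Let $H$ be involutory and cosemisimple, of any dimension. For an $H$-comodule algebra $W$, the following are equivalent.*

1. *$W$ is PI and has finite support.*
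2. *$W$ has the same identities as $\mathcal E(A)$, for some $\mathbb Z/2$-graded $H$-comodule algebra $A$ that is finite-dimensional over an extension field.*

*The extension field can be taken to be $\overline F$. If $W$ is also affine, it has the identities of a finite-dimensional comodule algebra over $\overline F$.*

**Theorem C.** *For every Hopf algebra $H$ that is not cosemisimple, there is an affine PI comodule algebra of finite support for which condition 2 fails.*

These theorems have the following consequences.

* **Arbitrary groups.** Every group algebra is involutory and cosemisimple. So Theorems 1.1–1.4 of [AK] hold for gradings of finite support by any group. Finite generation is taken modulo the identities $x_g=0$ for $g$ outside the support. Finite support is necessary for representability.
* **Finite-dimensional Hopf algebras.** For every finite-dimensional Hopf algebra $\mathcal H$, PI $\mathcal H$-module algebras have the Specht property. They are all representable if and only if $\mathcal H$ is semisimple. To see this, take $H=\mathcal H^*$; semisimple Hopf algebras are involutory by the Larson–Radford theorem.
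* **Arbitrary Hopf actions.** Theorem A applies whenever a Hopf algebra $\mathcal H$ acts on a PI algebra with finite-dimensional image. This covers finite-dimensional algebras with any Lie algebra of derivations or any group of automorphisms. Take for $H$ the finite dual of $\mathcal H$, which is residually finite-dimensional and hence stably finite.

I do not remove the PI hypothesis from the Specht theorem, a question raised in [AK]. Nor do I settle representability for cosemisimple $H$ with $\mathsf S^2\ne\mathrm{id}$.

### Method

The papers [Ke, AK, Ka] deduce the Specht property from representability. Theorem C rules out that route, so we prove Theorem A directly and use it to prove Theorem B.

Section 3 combines Razmyslov's trace absorption with leading-term arguments based on Higman's lemma, in the spirit of Sam and Snowden [SS]. The use of Artin–Rees arguments in Specht problems goes back to Belov. Section 5 uses Kemer's alternating polynomials, as in [AK, Ka].

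## 2. Preliminaries

The hypotheses of Theorems A and B are preserved by algebraic extension of scalars, and by replacing $H$ with $H\otimes F[\mathbb Z/2]$. Identities and T-spaces are compatible with extension of scalars. **In Sections 2–5 we therefore assume that $F$ is algebraically closed, and that $H$ is stably finite or involutory.**

Algebras, subalgebras and ideals are meant in the comodule sense. We say "ring ideal" when no stability is required. An algebra is *simple* if its product is nonzero and it has no proper nonzero ideal. It is *semisimple* if it is a direct sum of simple ideals. For finite-dimensional $A$, let $J(A)$ be its largest nilpotent ideal.

We use standard invariant theory of reductive groups and the following classical facts. For (F1)–(F4) see [AGPR].

* **(F1)** The nilradical of an affine PI algebra is nilpotent, and the quotient embeds in a matrix algebra over a field (Razmyslov–Kemer–Braun, Posner).
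* **(F2)** An affine PI algebra over a commutative ring is a finite module if all words in the generators up to a certain length are integral. The length depends only on the PI degree (Shirshov).
* **(F3)** $M_n(F)$ has a multilinear central polynomial that is not an identity and alternates in $n^2$ of its variables (Razmyslov).
* **(F4)** For a PI algebra, there is a finite-dimensional superspace $V_0$ such that, for all $n$, every irreducible constituent of the $n$th cocharacter occurs in $V_0^{\otimes n}$ (Amitsur–Regev, Berele–Regev).
* **(F5)** A $\mathbb Z/2$-graded algebra whose even part is PI is itself PI [BC].
* **(F6)** Let $I_1,I_2$ be ring ideals of a tensor algebra $T=T(V)$. The homomorphism
$$T\to\begin{pmatrix}T/I_1&T/I_1\otimes V\otimes T/I_2\\0&T/I_2\end{pmatrix},\qquad v\mapsto\begin{pmatrix}v&1\otimes v\otimes1\\0&v\end{pmatrix},$$
has kernel $I_1I_2$ [Le].

The arguments for the next lemma come from [Sk, SV] in the stably finite case and from [Go, StV] in the involutory case.

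**Lemma 2.1.** *Let $A$ be finite-dimensional.*

*(a) $A/J(A)$ is semisimple.*

*(b) If $H$ is involutory and cosemisimple, then $A=B\oplus J(A)$ for a subalgebra $B$. The simple summands of $B$ have coinvariant units.*

*Proof.* Suppose first that $H$ is stably finite. It suffices to assume $J(A)=0$ and to show that a minimal nonzero ideal $I$ is a direct summand. Note that $I^2=I$.

Let $A^1$ be the unital hull. Choose a maximal ring ideal $P$ of $A^1$ that maximizes $\dim(I/IP)/\dim(A^1/P)$. Choose a direct sum $X$ of copies of $I$ such that $\dim X/XP=n\dim A^1/P$ for an integer $n\ge1$. For every maximal ring ideal $Q$, the module $X/XQ$ is generated by $n$ elements. Hence $X$ has generators $e_1,\dots,e_n$, and these give a basis of $X/XP$ over $A^1/P$.

Let $\mathfrak k\subseteq P$ be the ring ideal generated by the coefficients of all relations $\sum e_ia_i=0$. Then $X/X\mathfrak k$ is free of rank $n$ over $A^1/\mathfrak k$. The elements $\delta(e_i)$ generate $X\otimes H$ over $A^1\otimes H$, because
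$$x\otimes1=\sum\delta(x_{(0)})(1\otimes \mathsf Sx_{(1)}).$$
The ring $(A^1/\mathfrak k)\otimes H$ embeds in a matrix ring over $H$, so it is stably finite. Thus the $\delta(e_i)$ give a basis of $(X/X\mathfrak k)\otimes H$. Applying $\delta$ to a relation now gives $\delta(a_i)\in\mathfrak k\otimes H$. So $\mathfrak k$ is an ideal.

Since $IP\ne I=I^2$, we have $I\not\subseteq P$. Hence $\mathfrak k\cap I=0$. If $\mathfrak k+I$ lay in a maximal ring ideal $Q$, then $X/XQ$ would be free of rank $n$, although $XI=X$. So $A^1=\mathfrak k\oplus I$, as required.

Now suppose that $H$ is involutory. For a finite-dimensional comodule $X$, the trace on $\mathrm{End}(X)=X\otimes X^*$ is colinear, since $\sum h_{(2)}\mathsf Sh_{(1)}=\varepsilon(h)1$. Hence the form $(a,b)\mapsto\mathrm{tr}_{A^1}(L_{ab})$ is colinear, where $L$ denotes left multiplication. Its kernel, the Jacobson radical, is therefore $J(A)$. In $A/J(A)$, the orthogonal complement of an ideal is a complementary ideal. This proves (a).

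The Casimir element $\sum p_k\otimes q_k$ of the trace form of $A/J(A)$ is a coinvariant separability idempotent. In particular $1=\sum p_kq_k$ is coinvariant, and so are its components in the simple summands.

For the splitting in (b), reduce by induction to $J(A)^2=0$ and choose a colinear section of $A\to A/J(A)$. Its Hochschild cocycle $c$ is, up to sign, the coboundary of the colinear map $a\mapsto\sum p_kc(q_k,a)$. Correcting the section by this map makes it multiplicative. ∎

**Lemma 2.2** (cf. [EH]). *Let $Q$ be a finite module over an affine commutative algebra $T$. For some $h$ we have $\bigcap_{\mathfrak m}\mathfrak m^hQ=0$, where $\mathfrak m$ ranges over the maximal ideals.*

*Proof.* By primary decomposition we may assume that $Q$ has a single associated prime $\mathfrak p$. Choose $h$ with $\mathfrak p^hQ=0$. Lift a Noether normalization $T_0$ of $T/\mathfrak p$ to $T$. Then $Q$ is finite and torsion-free over $T_0$, so it embeds in a free $T_0$-module.

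For a dense set of maximal ideals $\mathfrak n$ of $T_0$, the ideal $\mathfrak p+\mathfrak nT$ is a product of distinct maximal ideals. For these $\mathfrak n$ we get $\bigcap\mathfrak m^hQ\subseteq\mathfrak nQ$. The intersection of these modules $\mathfrak nQ$ is zero. ∎

## 3. A Noetherianity theorem

For a finite-dimensional space $E$, let $\mathrm{Alg}(E)$ be the reduced affine variety of $\mathcal V_C$-structures on $E$. Varieties need not be irreducible.

A *system* consists of the following data.

* A decomposition $E=\bigoplus_kE_k$ into nonzero subspaces, and a set $I$ of *active* indices. Put $\mathbf G=\prod_k GL(E_k)$.
* A closed $\mathbf G$-stable subvariety $Z\subseteq\mathrm{Alg}(E)$. For every structure in $Z$ we require that each $E_k$ is $D$-stable, and that $E_iE_k+E_kE_i\subseteq E_k$ for all $i\in I$ and all $k$.
* A finitely generated $\mathbf G$-equivariant $F[Z]$-module $\mathcal F$.
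* An integer $s\ge0$.

Thus the active summands are subalgebras that annihilate one another.

A *word* $\chi$ is a finite sequence of letters from $I\cup\{*\}$ with exactly $s$ stars. Put
$$E_\chi^*=\bigotimes_{j:\ \chi_j\ne *}E_{\chi_j}^*,\qquad M(\chi)=(\mathcal F\otimes E_\chi^*)^{\mathbf G}.$$
We view the elements of $M(\chi)$ as multilinear functions with values in $\mathcal F$.

An *insertion* is specified by a position $j$ with $\chi_j=i\in I$, a multilinear polynomial $u(x,y_1,\dots,y_r)\in\Omega$, and a way of placing $r$ new letters $i$ **to the right of position $j$**. The new letters need not be consecutive. The insertion acts by
$$f\longmapsto f(\dots,u(x_j,y_1,\dots,y_r),\dots),$$
where the $y$'s are the arguments at the new positions. This operation is $F[Z]$-linear and $\mathbf G$-equivariant on $\mathcal F\otimes E^*_\chi$.

An *insertion module* is a family of vector spaces indexed by words, with a linear map for each insertion. It is *Noetherian* if its submodules satisfy ACC. This property passes to submodules, quotients and finite extensions.

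**Theorem 3.1.** *For every system, the insertion module $M$ is Noetherian.*

### 3.1. Gradings

Consider a $\mathbb Z$-grading $E=\bigoplus E^a$ in which every $E_k$ is graded. It defines a one-parameter subgroup $\lambda$ of $\mathbf G$, acting by $t^a$ on $E^a$. Call the grading *compatible* with $z\in Z$ if, for the structure $z$, each $E^{\ge a}$ is $D$-stable and $E^{\ge a}E^{\ge b}\subseteq E^{\ge a+b}$. Equivalently, $\lim_{t\to0}\lambda(t)z$ exists. Put $w=\dim E$.

**Lemma 3.2.** *Fix $z\in Z$. For $i\in I$, let $S_i\subseteq E_i$ be a subalgebra and $J_i$ a nilpotent ideal of $S_i$. There is a compatible grading, with degrees in $[-3w,w]$, such that $E^{\ge0}=\bigoplus S_i$ and $E^{\ge1}=\bigoplus J_i$.*

*Proof.* Put $S=\bigoplus S_i$ and $J=\bigoplus J_i$. Set $E^{\ge0}=S$, and $E^{\ge a}=J^a$ for $a\ge1$.

In the $S$-bimodule $X_0=E/S$, put $X_{a+1}=JX_a+X_aJ$. These are $D$-stable sub-bimodules, and $X_w=0$ because $J$ is nilpotent. For $0\le a\le3w$, let $E^{\ge-3w+a}$ be the preimage of $X_a$.

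All these spaces respect the decomposition $\bigoplus E_k$, so we can split the filtration within each $E_k$. Multiplicativity is clear when one factor has nonnegative degree. The negative degrees that occur are less than $-2w$. The sum of two of them is less than $-3w$, so in that case there is nothing to check. ∎

### 3.2. Traces

For $i\in I$, choose a space $U_i$ with $\dim U_i=\dim E_i$. Put
$$Y=Z\times\prod_{i\in I}\mathrm{Hom}(U_i,E_i),\qquad \mathbf K=\prod_{i\in I} GL(U_i).$$
Write points of $Y$ as $y=(z,\rho)$. The groups $\mathbf G$ and $\mathbf K$ act on $Y$, and their actions commute.

Let $\mathcal T_i\subseteq F[Y]\otimes\mathrm{End}(E_i)$ be the span of the operators
$$x\mapsto u(x,\rho_i(a_1),\dots,\rho_i(a_r)),$$
where $u$ is multilinear, $r\ge1$ and $a_l\in U_i$. It is closed under composition. Let $R\subseteq F[Y]^{\mathbf G}$ be the unital algebra generated by the traces of the elements of all the $\mathcal T_i$.

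**Lemma 3.3.** *The algebra $F[Z]^{\mathbf G}$ is finite-dimensional, $R$ is Noetherian, and $F[Y]^{\mathbf G}$ is a finite $R$-module.*

*Proof.* The scalars in $\mathbf G$ contract the product to zero. The $D$-module structure on each $E_k$ then degenerates to a semisimple one. Up to isomorphism there are finitely many of these. So $Z$ has finitely many closed orbits, which proves the first claim.

Grade $F[Y]^{\mathbf G}$ by degree in $\rho$. Suppose that all the generating traces vanish at $(z,\rho)$. Let $S_i$ be the subalgebra generated by $\rho_i(U_i)$. For $a\in S_i$, all positive powers of $L_a$ have trace zero on $E_i$. So $S_i$ is nil, and hence nilpotent.

Lemma 3.2 with $J_i=S_i$ shows that the orbit closure of $(z,\rho)$ meets $Z\times\{0\}$. Therefore all invariants of positive degree vanish at $(z,\rho)$.

By the Nullstellensatz and the Reynolds operator, $F[Y]^{\mathbf G}/R_+F[Y]^{\mathbf G}$ is finite-dimensional. The graded Nakayama lemma and the Artin–Tate lemma finish the proof. ∎

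Let $n=\dim E_i$, and let $g$ be the central polynomial of (F3). The values of $g$ on $\mathcal T_i$ are scalar operators. Let $\mathfrak c_i\subseteq R$ be the span of these scalars. Alternation gives
$$n\,\mathrm{tr}(T)\,g(T_1,T_2,\dots)=\sum_{l=1}^{n^2}g(T_1,\dots,TT_l,\dots).$$
Hence the span $\mathfrak c=\prod_{i\in I}\mathfrak c_i$ is a $\mathbf K$-stable ideal of $R$.

Suppose that, at a point $y$, the algebra $E_i$ is simple and is generated by $\rho_i(U_i)$. By Burnside's theorem, $D$ and the left and right multiplications generate $\mathrm{End}(E_i)$. The specialization $\mathcal T_i(y)$ is a nonzero ideal of this algebra, so it is the whole algebra. We conclude:

> **(3.1)** If $\mathfrak c$ vanishes at $y$, then for some $i\in I$ the subalgebra generated by $\rho_i(U_i)$ is proper or is not simple.

### 3.3. Higman's lemma and Artin–Rees

Call a word *full* if it contains every active letter. Call a position *free* if it carries an active letter and is not the first occurrence of that letter. Put $U_\chi=\bigotimes_{j\text{ free}}U_{\chi_j}$.

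An *extension* of a full word adds active letters, each to the right of the first occurrence of the same letter.

Let $\mathcal N$ be a finite module over a commutative Noetherian $F$-algebra. Consider families of submodules $L(\chi)\subseteq\mathcal N\otimes U_\chi^*$, indexed by full words. Call such a family *closed* if, for every extension $\chi\to\chi'$, tensoring with arbitrary covectors at the new positions maps $L(\chi)$ into $L(\chi')$.

**Lemma 3.4.** *Closed families satisfy ACC. For an ideal $\mathfrak a$ and a closed family $L$, there is $t$ such that, for every $\chi$,*
$$L(\chi)\cap(\mathfrak a^t\mathcal N\otimes U_\chi^*)\subseteq\mathfrak aL(\chi).$$

*Proof.* Choose ordered bases of the spaces $U_i^*$. A basis of $U_\chi^*$ consists of the *decorations* of $\chi$, which attach a basis covector to each free position. Order the decorations of $\chi$ lexicographically.

For a decoration $\omega$, let $L_\omega\subseteq\mathcal N$ be the module of $\omega$-coefficients of those elements of $L(\chi)$ that have no higher terms. If $\omega'$ extends $\omega$, then $L_\omega\subseteq L_{\omega'}$. Two nested families with the same modules $L_\omega$ are equal.

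Given a strictly increasing chain $(L^k)$, choose $\omega_k$ with $L^k_{\omega_k}\ne L^{k+1}_{\omega_k}$. By Higman's lemma [Hi], there is an infinite subsequence in which each decorated word is a subword of the next. A subword embedding must match the stars and the undecorated first occurrences, so it is an extension. Along this subsequence the modules $L^k_{\omega_k}$ increase strictly. This contradicts the Noetherianity of $\mathcal N$.

For the second claim, apply the first to the Rees module $\bigoplus_r\mathfrak a^r\mathcal N$. The closed family $\bigoplus_r\bigl(L\cap(\mathfrak a^r\mathcal N\otimes U^*)\bigr)$ is finitely generated. Take $t$ larger than the Rees degrees of its generators. ∎

### 3.4. Proof of Theorem 3.1

We use induction on $\sum_{i\in I}(\dim E_i)^2$. If $I$ is empty, then $M=\mathcal F^{\mathbf G}$ is finite-dimensional by Lemma 3.3.

Insertions preserve the set of letters occurring in a word. Words that are not full belong to systems with smaller $I$, so we may restrict to full words. Let $N_1\subseteq N_2\subseteq\cdots$ be a chain of submodules.

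**Step 1: the chain stabilizes deep in the $\mathfrak c$-adic filtration.** Put
$$P=F[Y]\otimes_{F[Z]}\mathcal F\otimes\bigotimes_{i\in I}E_i^*,\qquad \mathcal N=P^{\mathbf G}.$$
By Hilbert's finiteness theorem and Lemma 3.3, $\mathcal N$ is a finite $R$-module.

At each free position $j$, substitute $\rho_{\chi_j}(a_j)$ with $a_j\in U_{\chi_j}$. This gives a map
$$M(\chi)\hookrightarrow(\mathcal N\otimes U_\chi^*)^{\mathbf K}.$$
It is injective because the $\rho_i$ can be isomorphisms. By Lemma 3.4, the closed families generated by the $N_k$ stabilize, say at $L$ for $k\ge k_0$.

We claim that $(\mathfrak cL)^{\mathbf K}\subseteq N_{k_0}$. The space $\mathfrak cL(\chi')$ is a sum of equivariant images of spaces
$$\mathrm{Hom}(U',\mathfrak c)\otimes N_{k_0}(\chi).$$
Here $\chi\to\chi'$ is an extension, and $U'$ is the tensor product of the spaces $U_i$ at the new positions. Since $\mathbf K$ is reductive and fixes $N_{k_0}$, the invariants come from $\mathrm{Hom}_{\mathbf K}(U',\mathfrak c)$.

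By construction, $\mathfrak c$ is spanned by the values of multilinear expressions $\prod_i\gamma_i$ on vectors $\rho_i(a)$. For each factor $\gamma_i$ there is a multilinear $u_i\in\Omega$ such that
$$u_i(x,y_1,\dots,y_r)=\gamma_i(y_1,\dots,y_r)\,x\quad\text{on }E_i,\text{ for all }z\in Z.$$
By complete reducibility and Schur–Weyl duality, these expressions and their permutations span $\mathrm{Hom}_{\mathbf K}(U',\mathfrak c)$. Multiplication by $\gamma_i$ is the insertion of $u_i$ at the first occurrence of $i$. This proves the claim.

Lemma 3.4 now provides $t$ such that
$$N_k(\chi)\cap(\mathfrak c^t\mathcal N\otimes U^*_\chi)\subseteq N_{k_0}(\chi)\quad\text{for all }k,\chi.\tag{3.2}$$
It therefore suffices to map $M$ to a Noetherian insertion module, with kernel contained in $\mathfrak c^t\mathcal N\otimes U^*$.

**Step 2: restriction to the degenerate locus.** A *type* $\tau$ consists of:

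* an index $i\in I$;
* a grading with degrees in $[-3w,w]$, in which the other active summands have degree $0$ and the inactive summands have only negative degrees;
* a decomposition $E_i^0=B_1\oplus\dots\oplus B_p$, where $p\ge0$ and $0<\dim B_l<\dim E_i$.

There are finitely many types up to $\mathbf G$. Fix representatives. For a given type put
$$S=E_i^{\ge0},\qquad J=E_i^{\ge1},\qquad Q=E_i^{<0}.$$

Let $Z_\tau\subseteq Z$ be the closed set on which the grading is compatible and each $B_l+J$ is an ideal of $S$. Let $Y_\tau\subseteq Y$ be defined by $z\in Z_\tau$ and $\rho_i(U_i)\subseteq S$.

The zero set of $\mathfrak c$ lies in $\bigcup_\tau\mathbf GY_\tau$. Indeed, apply Lemma 3.2 to the subalgebra $S_i$ given by (3.1) and to $J_i=J(S_i)$, taking $S_j=E_j$ and $J_j=0$ for $j\ne i$. By Lemma 2.1(a), $S_i/J_i$ is a direct sum of simple algebras. By (3.1), each has dimension less than $\dim E_i$.

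Let $\mathfrak b\subseteq F[Z]$ be the ideal of $Z_\tau$. Identify $Q^*$ with the annihilator of $S$ in $E_i^*$. Define
$$\Phi_\tau^h(\chi)=\sum_{a+b\ge h}\mathfrak b^a\mathcal F\otimes\langle\text{tensors with at least }b\text{ factors in }Q^*\rangle.$$
Insertions preserve $\Phi^h_\tau$. To see this, note that for $\xi\in Q^*$ the function $\xi\circ u$ vanishes when $z\in Z_\tau$ and all arguments lie in $S$.

Choose $h$ by applying Lemma 2.2 to the $F[Y]$-module $P/\mathfrak c^tP$. Suppose that $f\in M(\chi)$ lies in $\Phi_\tau^{h+1}$ for every $\tau$. Let $f'\in\mathcal N$ be one of its evaluations from Step 1.

Only one position with letter $i$ is not free. Hence $f'\in\mathfrak m_y^hP$ for every $y\in Y_\tau$. By invariance, the same holds at every zero of $\mathfrak c$. At all other points $P/(\mathfrak c^tP+\mathfrak m_y^hP)=0$. Therefore
$$f'\in(\mathfrak c^tP)^{\mathbf G}=\mathfrak c^t\mathcal N.$$

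Refine the decomposition of $E$ into the $B_l$ and the other nonzero graded pieces $E_k^a$. Let $\mathbf G_\tau$ be the product of their general linear groups. This group is reductive, contains $\lambda$, and preserves $Z_\tau$ and $\Phi_\tau^{h+1}$. It remains to prove that each insertion module
$$M_\tau(\chi)=\bigl((\mathcal F\otimes E_\chi^*)/\Phi_\tau^{h+1}(\chi)\bigr)^{\mathbf G_\tau}$$
is Noetherian.

**Step 3: separation of the blocks.** Filter first by powers of $\mathfrak b$, and then by the number of factors in $Q^*$. This gives a finite filtration of $M_\tau$. Its layers are quotients of the insertion modules
$$M'(\chi)=(\mathcal F_a\otimes E_\chi^*[b])^{\mathbf G_\tau},\qquad \mathcal F_a=\mathfrak b^a\mathcal F/\mathfrak b^{a+1}\mathcal F,$$
where $a,b\le h$. Here $[b]$ denotes tensors with at least $b$ factors in $Q^*$, modulo those with more.

A *refinement* $\eta$ of $\chi$ replaces each letter $i$ by one of $B_1,\dots,B_p,J,Q$. Correspondingly, $M'(\chi)=\bigoplus_\eta M'(\eta)$. Call the letters $B_l$ and the letters of $I\setminus\{i\}$ *newly active*.

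On $Z_\tau$, the projection $S\to B_l$ is a homomorphism onto a quotient algebra. So an insertion at a letter $B_l$ gives all the new positions the letter $B_l$, and it is computed in this quotient algebra.

Order the refinements of $\chi$ lexicographically, using $B_1<\dots<B_p<J<Q$. For a submodule $N\subseteq M'$, let $\mathrm{in}(N)(\eta)$ consist of the $\eta$-components of those elements of $N(\chi)$ that have no higher components.

We claim that $\mathrm{in}(N)$ is stable under insertions at newly active letters. For letters of $I\setminus\{i\}$ this is clear. Suppose that we insert at a position $j$ with $\eta_j=B_l$. Let $\eta'<\eta$, with the first difference at position $q$.

* If $q<j$, the insertion does not affect the first $q$ positions. All terms arising from $\eta'$ remain lower.
* If $q=j$, then $\eta'_j=B_{l'}$ with $l'<l$. The insertion preserves this letter, so the result remains lower.
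* If $q>j$, the same letters are added at the same places in both words. Their order is preserved.

This proves the claim.

Two nested submodules with the same initial spaces are equal. It therefore suffices to prove that the family $(M'(\eta))_\eta$ is Noetherian under insertions at newly active letters.

**Step 4: passage to smaller systems.** Consider weights for $\lambda$. By compatibility, $F[Z_\tau]$ has only nonpositive weights. Its negative part $\mathfrak n$ is the ideal of the subvariety $Z'\subseteq Z_\tau$ on which the product and $D$ preserve the grading.

The weights of the finite module $\mathcal F_a$ are bounded above, say by $w_0$. A factor in $Q^*$ has weight at most $3w$. A factor in $J^*$ has weight at most $-1$. Newly active factors have weight $0$.

Invariants have weight zero, and this has two consequences. First, $M'(\eta)=0$ if $\eta$ has more than $w_0+3wb$ letters $J$. Second, $\mathfrak n^m\mathcal F_a$ contributes no invariants when $m>w_0+3wb$.

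After another finite filtration, we may thus replace $\mathcal F_a$ by a finite $F[Z']$-module $\mathfrak n^m\mathcal F_a/\mathfrak n^{m+1}\mathcal F_a$.

Split the resulting family according to the subsequence formed by the letters $*,J,Q$. Only finitely many subsequences occur, and our insertions preserve them. For each one, absorb the factors $J^*$ and $Q^*$ into the coefficient module, and rename their letters as stars.

The result is the insertion module of a system with variety $Z'$, group $\mathbf G_\tau$, and the newly active summands. The conditions on a system hold because structures in $Z'$ are graded, the newly active summands have degree zero, and the $B_l$ are ideals of $E_i^0$. Finally,
$$\sum_l(\dim B_l)^2<(\dim E_i)^2,$$
so the induction hypothesis applies. ∎

Let $\Gamma_n\subseteq\Omega_C$ be the T-ideal of identities common to all $n$-dimensional algebras in $\mathcal V_C$.

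**Corollary 3.5.** *The T-spaces containing $\Gamma_n$ satisfy ACC.*

*Proof.* Take one active summand $E=F^n$, with $Z=\mathrm{Alg}(E)$, $\mathcal F=F[Z]\otimes E$ and $s=0$. Evaluation embeds the multilinear part of $\Omega/\Gamma_n$ in $M$. Every T-space gives a submodule. ∎

## 4. Proof of Theorem A

Enlarging $C$ is harmless, because T-spaces pull back along the surjection $\Omega_{C'}\to\Omega_C$ for $C\subseteq C'$.

**Lemma 4.1.** *If $W$ is affine, PI and of finite support, then $\mathrm{Id}(W)\supseteq\Gamma_n$ for some $C$ and $n$.*

*Proof.* Adjoin a unit to $W$. Choose a finite-dimensional generating subcomodule $V$, and put $T=T(V)$. Call an ideal $I$ of $T$ *good* if $T/I$ embeds unitally in a comodule algebra that is finite-dimensional over an extension field.

By (F1), there is a ring homomorphism $W\to M_r(K)$ with nilpotent kernel. The composite
$$T\to W\xrightarrow{\ \delta\ }W\otimes H\to M_r(K)\otimes H$$
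is a homomorphism of comodule algebras. Since the support of $W$ is finite, the image spans a finite-dimensional $K$-algebra. So the kernel $I$ is good. Applying the counit shows that the image of $I$ in $W$ is nilpotent.

A product of good ideals is good. Indeed, let $T/I_j\subseteq A_j$, with $A_j$ finite-dimensional over $K_j$. Extend scalars to $K=\mathrm{Frac}(K_1\otimes_FK_2)$. Then $T/I_1\otimes_FT/I_2$ embeds in $A_1\otimes_KA_2$. By (F6), $T/I_1I_2$ embeds in the triangular algebra with diagonal $A_1,A_2$ and corner $A_1\otimes_KV_K\otimes_KA_2$. This embedding is colinear for the tensor product coaction.

Thus $W$ is a quotient of a subalgebra of a comodule algebra $A$ of some finite dimension $n$ over an extension field. Choose $C$ containing the support of $A$. The structure constants of $A$ satisfy the equations defining $\mathrm{Alg}(F^n)$. By the Nullstellensatz, $A$ satisfies $\Gamma_n$. ∎

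Together with Corollary 3.5, this proves ACC when $W$ is affine. For general $W$ we use Kemer's passage to superalgebras.

Let $\mathcal O(n)$ be the multilinear part of degree $n$ of $\Omega/\mathrm{Id}(W)$. Let $P_n(W)$ be the analogous space for ordinary identities. The map
$$f\otimes d_1\otimes\dots\otimes d_n\mapsto f(d_1x_1,\dots,d_nx_n)$$
is an $S_n$-equivariant surjection $P_n(W)\otimes D^{\otimes n}\to\mathcal O(n)$. By (F4), every irreducible constituent of $\mathcal O(n)$ therefore occurs in $V^{\otimes n}$, where $V=V_0\otimes D$. Put
$$\widetilde W=\bigoplus_{n\ge1}\mathcal O(n)\otimes_{S_n}V^{\otimes n}.$$

This is the free algebra on $V$ over the operad $\mathcal O$, formed in superspaces. It is an affine $H\otimes F[\mathbb Z/2]$-comodule algebra of finite support. Its even part satisfies the ordinary identities of $W$, so it is PI by (F5).

A T-space $N$ of $\Omega/\mathrm{Id}(W)$ gives a subspace
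$$\widetilde N=\bigoplus_nN(n)\otimes_{S_n}V^{\otimes n}\subseteq\widetilde W.$$
By the choice of $V$, the map $N\mapsto\widetilde N$ preserves strict inclusions. The space $\widetilde N$ is stable under all graded endomorphisms of $\widetilde W$.

Consider the graded polynomials all of whose values on $\widetilde W$ lie in $\widetilde N$. They form a T-space containing $\mathrm{Id}(\widetilde W)$. Since $\widetilde W$ is relatively free, their values span $\widetilde N$. So ACC for $\widetilde W$ implies ACC for $W$.

Finally, let $f$ be a nonzero ordinary multilinear identity of $W$. Apply ACC to the quotient of $\Omega$ by the T-ideal generated by $f$. This shows that $\mathrm{Id}(W)$ is generated by $f$ and finitely many further polynomials. ∎

We also record that
$$\mathrm{Id}(W)=\mathrm{Id}(\mathcal E(\widetilde W)).\tag{4.1}$$
Indeed, the Grassmann envelope of a superalgebra over $\mathcal O$ is an algebra over $\mathcal O$. Conversely, if $0\ne f\in\mathcal O(n)$, then $f\otimes v_1\otimes\dots\otimes v_n\ne0$ for some homogeneous $v_j\in V$. So $f$ does not vanish on the envelope.

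## 5. Proof of Theorem B

Assume that $H$ is involutory and cosemisimple. Call a T-ideal *representable* if it equals $\mathrm{Id}(A)$ for a finite-dimensional $F$-algebra $A$. Finite intersections of representable T-ideals are representable.

There are only finitely many semisimple algebras of each dimension in $\mathcal V_C$. To see this, regard a tangent vector to $\mathrm{Alg}(B)$ at a semisimple algebra $B$ as an algebra structure on $B\oplus\epsilon B$. By Lemma 2.1(b), this extension splits. So the vector is tangent to the orbit. Thus **orbits of semisimple algebras are open**, and there are finitely many of them.

Let $B$ be semisimple and satisfy a T-ideal $\Gamma$. Write $B\langle\mathbf z\rangle$ for the algebra obtained by freely adjoining finitely many variables $\mathbf z$ to $B$ in the variety defined by $\Gamma$. It is multigraded by the variables. Its components are finite-dimensional, and its degree-zero component is $B$.

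Suppose that there are sufficiently many variables. By Lemma 2.1(b), the truncation $B\langle\mathbf z\rangle/(\deg>s)$ then maps onto any given finite-dimensional $A$ that satisfies $\Gamma$ and has $A/J(A)\cong B$ and $J(A)^{s+1}=0$. Taking $\dim A$ variables suffices. Consequently:

> **(5.1)** The T-ideal of any family of algebras of bounded dimension in $\mathcal V_C$ is representable.

**Proposition 5.1.** *Every T-ideal $\Lambda$ that contains a representable T-ideal is representable.*

*Proof.* By Theorem A and Noetherian induction, we may assume that all strictly larger T-ideals are representable. Again by Theorem A, choose a maximal representable T-ideal $\Gamma\subseteq\Lambda$.

The *parameter* of a finite-dimensional algebra $A$ is the pair $(\dim A/J(A),s)$, where $s\ge0$ is least with $J(A)^{s+1}=0$. Order parameters lexicographically. Choose a finite family with T-ideal $\Gamma$ whose largest parameter $(n,s)$ is as small as possible. If $n=0$, then $\Omega/\Lambda$ is nilpotent and the result is clear. So assume $n>0$.

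For each semisimple $B$ of dimension $n$ satisfying $\Gamma$, put $A_B=B\langle\mathbf z\rangle/(\deg>s)$, using sufficiently many variables and at least $s$. Let $\mathcal L$ be the finite family consisting of:

* the members of the original family with parameter less than $(n,s)$;
* the quotients $A_B/(\deg\ge s)$, if $s>0$;
* the subalgebras of the $A_B$ obtained by omitting one simple summand of $B$ and keeping all of $J(A_B)$.

Then $\Gamma=\mathrm{Id}(\mathcal L)\cap\bigcap_B\mathrm{Id}(A_B)$. By minimality, $\mathrm{Id}(\mathcal L)\ne\Gamma$.

Write $\Lambda(A)$ for the ideal of values of $\Lambda$ on $A$. The T-ideal
$$\Lambda^+=\bigcap_B\mathrm{Id}\bigl(A_B/\Lambda(A_B)\bigr)$$
is representable and contains $\Lambda$. We shall prove that
$$\Lambda^+\cap\mathrm{Id}(\mathcal L)=\Gamma.\tag{5.2}$$
This suffices. It implies $\mathrm{Id}(\mathcal L)\not\subseteq\Lambda$, so $\Lambda+\mathrm{Id}(\mathcal L)$ is representable. The modular law then gives $\Lambda=\Lambda^+\cap(\Lambda+\mathrm{Id}(\mathcal L))$.

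Suppose that (5.2) fails. Then some multilinear polynomial in its left side does not vanish on some $A=A_B$.

**Step 1: a nonzero evaluation.** Write $B=B_1\oplus\dots\oplus B_q$, with units $\varepsilon_i$. Put $\varepsilon_0=1-\sum\varepsilon_i$ in the unital hull, and put $J=J(A)$. Choose a nonzero evaluation of our polynomial on elements of the subcomodules $B_i$ and $\varepsilon_iJ\varepsilon_j$.

Every $B_i$ is used, because the polynomial vanishes on $\mathcal L$. Moreover, every evaluation with fewer than $s$ arguments in $J$ and the rest in $B$ is zero. Otherwise, replacing the radical arguments by distinct free variables would give a nonzero value in $A/(\deg\ge s)$. So our evaluation has exactly $s$ radical arguments $\zeta_1,\dots,\zeta_s$.

Let $e=(e_1,\dots,e_n)$ be a basis of $B$ that is a union of bases of the $B_i$. Express the semisimple arguments in this basis. We obtain a polynomial
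$$f(x;z)=f(x_1,\dots,x_n;z_1,\dots,z_s)\in\Lambda^+,$$
multilinear in $z$, such that
$$f(e;\zeta)\ne0,\qquad f(e;z)=0\ \text{ whenever some }z_j\in B.\tag{5.3}$$

**Step 2: an alternating operator.** We choose a *port* for each $i=1,\dots,q$. Call $\zeta_j\in\varepsilon_kJ\varepsilon_l$ *mixed* if $k\ne l$.

If no $\zeta_j$ is mixed, then $q=1$ and $f(e;\zeta)\in\varepsilon_1A\varepsilon_1$. In this case the port is the left side of the whole polynomial.

Otherwise, a nonzero monomial of the evaluation traces a nonconstant walk on $\{0,\dots,q\}$ that visits $1,\dots,q$. So each $\varepsilon_i$ with $i\ge1$ borders some mixed $\zeta_j$. The $i$th port is the corresponding side of the variable $z_j$.

Let $e_l\in B_i$. By Burnside's theorem, there is a polynomial $\varphi_l(v,x)$, linear in $v$, such that
$$\varphi_l(v,e)=e_l^*(v)\,\varepsilon_i\qquad(v\in B).$$
We choose it so that, for $v\in A$, the value $\varphi_l(v,e)$ depends only on $\varepsilon_iv\varepsilon_i$.

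Let $h$ be a polynomial multilinear in $z$, and let $u=(u_1,\dots,u_n)$. Define $\Theta(u)h$ by inserting $\prod_{l:\,e_l\in B_i}\varphi_l(u_l,x)$ at the $i$th port, for every $i$, and then alternating the $u_l$. At $x=u=e$, this operation just inserts $\varepsilon_i$ at the $i$th port.

**Step 3: expressing $f$ through $\Lambda$.** Let $X$ be the component of $\Lambda(B\langle\mathbf z\rangle)$ that is multilinear in $z_1,\dots,z_s$ and involves no other variables. Since $f\in\Lambda^+$, we have $f(b;z)\in X$ for all $b\in B^n$.

Choose $g_k(x;z)\in\Lambda$, multilinear in $z$, such that the elements $g_k(e;z)$ form a basis of $X$. Then
$$f(b;z)=\sum_kc_k(b)\,g_k(b;z)$$
for unique rational functions $c_k$ on $B^n$. By uniqueness, the $c_k$ are $\mathrm{Aut}(B)$-invariant. The quotient of the variety of bases by $\mathrm{Aut}(B)$ is the orbit of $B$ in $\mathrm{Alg}(F^n)$. So the $c_k$ are rational functions of the structure constants of $B$ in the basis $b$.

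For polynomials $u_l(x)$, define the *bracket* $[u](b)=\det(u_1(b),\dots,u_n(b))$. By Cramer's rule, each structure constant has the form $[u]/[x]$. Clearing denominators gives
$$p_0(b)f(b;z)=\sum_kp_k(b)g_k(b;z).\tag{5.4}$$
Here the $p_k$ are homogeneous polynomials in brackets, of a common degree $t$, and $p_0$ is not identically zero on $B^n$.

The orbit of $B$ is open. Hence some polynomial in the structure constants is nonzero at $B$ and vanishes on all other semisimple orbits. Homogenize it, and multiply (5.4) by it and by a high power of $[x]$. We may then assume two things:

* (5.4) holds for every $A_{B'}$, all $b\in(B')^n$, and all $z\in A_{B'}^s$;
* $t$ exceeds the nilpotency indices of the radicals of all members of $\mathcal L$.

Define $\Theta(p)$ by replacing each bracket $[u]$ in $p$ with $\Theta(u)$, composing in any fixed order. When $x$ and $u$ lie in $(B')^n$, the operator $\Theta(u)$ is $\det(u)$ times an operator depending only on $x$. So (5.4) shows that
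$$\Theta(p_0)f-\sum_k\Theta(p_k)g_k\quad\text{vanishes for }x\in(B')^n,\ z\in A_{B'}^s.\tag{5.5}$$

**Step 4: a polynomial in $\Lambda\setminus\Gamma$.** Take new $n$-tuples of variables $v^0,\dots,v^s$. Let $\mathrm{Alt}_j$ alternate the $n+1$ variables $v^j\cup\{z_j\}$. Put
$$\Psi(p,h)=\mathrm{Alt}_1\cdots\mathrm{Alt}_s\,\Theta(v^0)\cdots\Theta(v^s)\,\Theta(p)h,\qquad \Psi_0=\Psi(p_0,f).$$

For $p$ of degree $t$, these polynomials vanish on $\mathcal L$. If the semisimple part has dimension less than $n$, use the $t$ alternating sets in $\Theta(p)$. Otherwise use the $s$ alternating sets of size $n+1$.

On $A_{B'}$, each set of size $n+1$ must receive a radical argument. Hence the value depends on $x$ and $v^0$ only modulo the radical. By (5.5),
$$\Psi_0-\sum_k\Psi(p_k,g_k)\in\Gamma.$$
Therefore $\Psi_0\in\Lambda$.

Now evaluate $\Psi_0$ on $A$ at $x=b\in B^n$, $v^j=e$ and $z=\zeta$. The value is $p_0(b)\psi(b)$, where $\psi$ is the polynomial function obtained by replacing $\Theta(p_0)$ with $\Theta(e)^t$.

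We compute $\psi(e)$. Consider a term of the alternation that moves some $\zeta_j$ into $v^j$. If $\zeta_j$ is mixed, then $\varphi_l$ kills it. If $\zeta_j$ is not mixed, then $z_j$ has no port. In that case the $j$th argument of $f$ lies in $B$, and (5.3) kills the term. Hence
$$\psi(e)=(n!)^sf(e;\zeta)\ne0.$$
So $p_0\psi$ is not identically zero, and $\Psi_0\notin\Gamma$.

**Step 5: contradicting the maximality of $\Gamma$.** Let $A'$ range over $\mathcal L$ and the algebras $A_{B'}$, and choose $m\ge\max\dim A'$. The cocharacters of $\Omega/\Gamma$ have at most $m$ rows. Hence T-ideals containing $\Gamma$ are determined by their elements in $m$ variables.

Realize the relatively free algebra $\mathcal R$ of $\Gamma$ on $m$ generators by generic elements in
$$\prod_{A'}A'\otimes F[(A')^m].$$
For $a\in\mathcal R$, let $\theta(a)\in\prod F[(A')^m]$ be the tuple of traces of $L_a$ on the quotients $A'/J(A')$. By Cayley–Hamilton and the nilpotence of the radicals, every element of $\mathcal R$ is integral over the algebra of these traces. By (F2), finitely many of the traces generate a unital algebra $T$ such that $\mathcal RT$ is a finite $T$-module.

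Let $N\subseteq\mathcal R$ be the ideal generated by the values of $\Psi_0$. On each $A'$, either $\Psi_0$ vanishes or it is an alternating function of top degree of $v^0$ modulo the radical. Therefore
$$\theta(a)\Psi_0=\sum_{l=1}^n\Psi_0\big|_{v_l^0\mapsto av_l^0}.$$
So $N$ is also an ideal of $\mathcal RT$.

Apply Lemma 2.2 to $\mathcal RT/N$. Its quotients by the powers $\mathfrak m^h$ have bounded dimension. Thus $\mathcal R/N$ is a subdirect product of algebras of bounded dimension. By (5.1), $\mathrm{Id}(\mathcal R/N)$ is representable.

By the choice of $m$, this T-ideal is generated by $\Gamma$ and $\Psi_0$. It lies in $\Lambda$ and strictly contains $\Gamma$. This contradiction proves (5.2). ∎

*Proof of Theorem B.* The affine statement follows from Lemma 4.1, (5.1) and Proposition 5.1.

For a general PI algebra $W$ of finite support, apply the affine statement to $\widetilde W$ over $H\otimes F[\mathbb Z/2]$. This gives a finite-dimensional $A$ with the same graded identities as $\widetilde W$. The multilinear identities of a Grassmann envelope are determined, through the sign rule, by the graded identities of the underlying superalgebra. So (4.1) gives $\mathrm{Id}(W)=\mathrm{Id}(\mathcal E(A))$.

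Conversely, $\mathcal E(A)$ is PI and has finite support. Both properties are expressed by identities. ∎

## 6. Proof of Theorem C

Now let $F$ be any field of characteristic zero, and let $H$ be any Hopf algebra that is not cosemisimple.

**A comodule.** Choose a non-split surjection $X\to X'$ of finite-dimensional comodules. Take the preimage of $F\cdot\mathrm{id}$ under the comodule map $\mathrm{Hom}(X',X)\to\mathrm{Hom}(X',X')$. Since the coinvariants are the colinear maps, this gives a non-split surjection onto the trivial comodule $F$.

Restrict this surjection to a minimal subcomodule that still maps onto $F$. We obtain $\varepsilon:M\to F$ whose kernel $L\ne0$ is the unique maximal subcomodule of $M$.

Let $\mathfrak r$ be the radical of the image of $H^*$ in $\mathrm{End}(M)$. Then $L=\mathfrak rM$. Choose $d\in H^*$ acting as a nonzero element of the last nonzero power of $\mathfrak r$. Then $dL=0$ and $0\ne dM\subseteq L$. Thus
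$$dm=\varepsilon(m)\,\ell\quad\text{for a fixed }0\ne\ell\in L,\qquad d(1_H)=0.$$

**An algebra.** Give $R=tF[t]$ the trivial coaction. On $A_1=M\otimes M\otimes R$, define
$$(m\otimes m'\otimes a)(n\otimes n'\otimes b)=\varepsilon(m')\varepsilon(n)\,m\otimes n'\otimes ab.$$
This is a comodule algebra, and $\pi=\varepsilon\otimes\varepsilon\otimes\mathrm{id}:A_1\to R$ is a homomorphism. We have
$$A_1(\ker\pi)A_1=0,\qquad (dx)(dy)=\ell\otimes\ell\otimes\pi(x)\pi(y).\tag{6.1}$$
The second formula holds because $\mathrm{id}\otimes\varepsilon$ and $\varepsilon\otimes\mathrm{id}$ commute with $d$.

On $A_2=A_1\oplus A_1^{\otimes2}\oplus A_1^{\otimes3}$, define the product of $x_1\otimes\dots\otimes x_k$ and $y_1\otimes\dots\otimes y_l$ to be
$$x_1\otimes\dots\otimes x_ky_1\otimes\dots\otimes y_l\;+\;x_1\otimes\dots\otimes x_k\otimes y_1\otimes\dots\otimes y_l,$$
discarding tensors of length greater than three. This product is colinear. It is associative because either bracketing of a triple product gives the sum over merging or concatenating at each of the two junctions. Extend $\pi$ by zero on the longer tensors to a homomorphism $A_2\to R$.

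Consider a product of elements of $\ker\pi$. By (6.1), in a nonzero term every factor other than the first and last must contain a tensor sign or be adjacent to one. There are at most two tensor signs, and each serves at most two factors. Hence $(\ker\pi)^7=0$, so $A_2$ is PI.

For six factors, the two signs must follow the second and the fourth factor. Since $dA_2\subseteq\ker\pi$, we obtain, after rearranging tensor factors,
$$(dx_1)\cdots(dx_6)=\ell^{\otimes6}\otimes\pi(x_1x_2)\otimes\pi(x_3x_4)\otimes\pi(x_5x_6).\tag{6.2}$$

Define $\phi:R^{\otimes3}\to F$ by formal integration:
$$\phi(a\otimes b\otimes c)=c(1)\int_0^1a(t)b'(t)\,dt.$$
The subcomodule $L^{\otimes6}\otimes\ker\phi\subseteq A_1^{\otimes3}$ annihilates $A_2$ on both sides, so it is an ideal. Let $A_3$ be the quotient of $A_2$ by it.

Choose $m$ with $\varepsilon(m)=1$. Let $W\subseteq A_3$ be the comodule subalgebra generated by $x_0=m\otimes m\otimes t$. It is affine, PI and of finite support.

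**Its identities.** For $i,j,k\ge2$ and $N\ge6$, put
$$f_{ijk}(x)=d(x)\,d(x^{i-1})\,d(x)\,d(x^{j-1})\,d(x)\,d(x^{k-1}),\qquad w_N=2f_{2,2,N-4}.$$
For every $r\in R$ we have $r(0)=0$, and therefore
$$\phi(r^i\otimes r^j\otimes r^k)=\frac{j}{i+j}\,r(1)^{i+j+k}.$$
By (6.2), $W$ satisfies the identities
$$f_{ijk}=\frac{j}{i+j}\,w_{i+j+k}.\tag{6.3}$$
On the other hand, $w_N(x_0)\ne0$ for every $N$.

**No Grassmann envelope has these properties.** Suppose that $\mathcal E(A)$ satisfies (6.3), where $A$ is finite-dimensional over an extension field. Let $\mathcal E_0$ be the even part of the Grassmann algebra over that field. All operations on $\mathcal E(A)$ are $\mathcal E_0$-multilinear.

In a homogeneous basis of $A$, an element $x\in\mathcal E(A)$ has at most $\dim A$ odd Grassmann coefficients. So $x$ lies in a unital ring that is generated as an $\mathcal E_0$-module by $n=2^{\dim A}(\dim A+1)$ elements. By Cayley–Hamilton,
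$$\sum_{l=0}^nc_lx^{l}=0,\qquad c_l\in\mathcal E_0,\quad c_n=1.$$

It follows that $\sum_lc_lf_{i+l,\,2,\,n+4-i}(x)=0$ for $2\le i\le n+2$. By (6.3), this says that
$$\sum_{l=0}^n\frac{c_l\,w_{n+6+l}(x)}{i+2+l}=0\qquad(2\le i\le n+2).$$
The Cauchy matrix $\bigl(1/(i+2+l)\bigr)$ is invertible over $\mathbb Q$. Taking $l=n$ gives $w_{2n+6}(x)=0$.

The integer $n$ does not depend on $x$. So $w_{2n+6}$ is an identity of $\mathcal E(A)$, but not of $W$. ∎
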